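\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}

\title[A short proof of the Lo--Zhao theorem]{A short proof of the Lo--Zhao
theorem on the codegree Tur\'an density of complete hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lo and Zhao proved that, for fixed $r\ge3$, the complete $r$-graph on $t$
vertices has codegree Tur\'an density $1-\Theta(\ln t/t^{r-1})$. We give a
short proof from first principles. The hard direction is a lower bound on the
independence number of hypergraphs with small codegrees. We obtain it from one
random independent set in the original hypergraph, using Jensen's inequality
and counting. No sparsification, removal of short cycles, concentration
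inequality or semi-random process is needed.
\end{abstract}

\maketitle

\section{Introduction}

Fix $r\ge3$ and write $k=r-1$. For an $r$-uniform hypergraph ($r$-graph) $H$,
let $\Delta_k(H)$ be the largest number of edges containing a common $k$-set.
A vertex set is \emph{independent} if it contains no edge, and $\alpha(H)$ is
the largest size of an independent set. For $t\ge r$ put
\[
\tau_{r-1}(t,r)=\lim_{n\to\infty}\frac1n
\min\{\Delta_k(H): H\text{ is an $r$-graph on $n$ vertices},\ \alpha(H)<t\}.
\]
Taking complements shows that $1-\tau_{r-1}(t,r)$ is the codegree Tur\'an
density of $K_t^r$. This density was introduced by Mubayi and Zhao~\cite{MZ},
who showed that the limit exists. We reprove the main theorem of~\cite{LZ}.

\begin{theorem}[Lo and Zhao]\label{thm:main}
For every $r\ge3$ there are $c_1,c_2>0$ such that, for all $t\ge r$,
\[
c_1\frac{\ln t}{t^{r-1}}\le\tau_{r-1}(t,r)\le c_2\frac{\ln t}{t^{r-1}}.
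\]
\end{theorem}

\subsection*{Previous proofs}
The difficulty is the factor $\ln t$ in the lower bound. Lo and Zhao pass to a
random subhypergraph, using a lemma from~\cite{MZ}, and then quote a theorem of
Kostochka, Mubayi and Verstra\"ete~\cite{KMV}: if $\Delta_k(H)\le d$ and
$0<d<n/(\ln n)^{3k^2}$, then
$\alpha(H)=\Omega\big((\frac nd\ln\frac nd)^{1/k}\big)$. The proof of that
theorem samples vertices a second time and controls the sample by a
concentration inequality and a union bound over all independent sets. It then
deletes all cycles of lengths two and three, and applies a version of the
method of Shearer~\cite{Sh} and Alon~\cite{Al} with truncated weights.

As noted in~\cite{LZ}, one can instead use a theorem of Duke, Lefmann and
R\"odl~\cite{DLR}, which rests on the theorem of Ajtai, Koml\'os, Pintz,
Spencer and Szemer\'edi~\cite{AKPSS} on uncrowded hypergraphs. The latter now
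has shorter proofs. Verstra\"ete and Wilson~\cite{VW} weight independent sets
by the sizes of their shadows. Dhawan, Li, Methuku, Vo and Yuan~\cite{DLMVY}
and Yu and Zhang~\cite{YZ} analyse random processes with evolving vertex
weights. These three results forbid certain short cycles, so a sampling and
deletion argument must be added before they apply here. Schillewaert and
Verstra\"ete~\cite{SV} allow short cycles, subject to degree conditions, and
use a semi-random process with many rounds.

For the upper bound, Lo and Zhao follow~\cite{KMV} and blow up the partial
Steiner systems of R\"odl and \v{S}i\v{n}ajov\'a~\cite{RS}.

\subsection*{What is new}
We replace the whole lower-bound argument, including the independence theorem
behind it, by a direct proof of the following inequality.

\begin{proposition}\label{prop:main}
Let $H$ be an $r$-graph on $n$ vertices with $\alpha(H)\le t$ and
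$\Delta_k(H)\le d$. Let $0<p<1$, and put $D=dt^k/n$ and $x=pn/t$. Then
\[
(1-p)\ln x\le\frac{D}{k!}+\frac{r^2D^2x+D^3x^2}{t}.
\]
\end{proposition}

Taking $x$ slightly below $\sqrt t$ gives the lower bound with
$c_1=(r-1)!/2-o(1)$ as $t\to\infty$. For large $r$ this is about $3r/2$ times
the refined constant $(1+o_r(1))(r-1)(r-3)!/3$ given in~\cite{LZ}.

The use of a random independent set comes from~\cite{Sh,Al}. We use the
hard-core distribution, as Davies, Jenssen, Perkins and Roberts~\cite{DJPR} did
for graphs, and the double count at the end of Step~2 below is
from~\cite{KMV}. The new ingredient is to thin the random set greedily so that
a given vertex can be added, and then to count the preimages of the thinned
set. This count is valid in every hypergraph, which is why $H$ needs no
preparation.

We also prove the upper bound, by blowing up a binomial random hypergraph.
That idea appears in \cite[Section~3]{LZ}, building on
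\cite[Section~3]{KMV}, and we claim no novelty for it.

\section{Proof of Proposition~\ref{prop:main}}

Let the vertex set be $\{1,\dots,n\}$. We write $S+u=S\cup\{u\}$,
$S-u=S\setminus\{u\}$ and $S_{<u}=S\cap\{1,\dots,u-1\}$.

Choose an independent set $I$ with probability proportional to
$(p/(1-p))^{|I|}$. For every vertex $u$, the definition gives
\begin{equation}\label{eq:basic}
\PP(u\in I\mid I-u)=
\begin{cases}
p&\text{if $I+u$ is independent},\\
0&\text{otherwise}.
\end{cases}
\end{equation}

Let $v$ be a uniformly random vertex, chosen independently of $I$. Build
$J\subseteq I$ by scanning $u=1,\dots,n$ in order: call $u$ \emph{blocked} if
$J_{<u}+u+v$ contains an edge, and put $u$ into $J$ if $u\in I$ and $u$ is not
blocked. By construction, $J+v$ is independent. Let
\[
A=\{u: u\text{ is blocked and $J+u$ is independent}\}.
\]
The set $A$ is determined by $v$ and $J$, is disjoint from $J+v$, and contains
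$I\setminus J$. For each $u\in A$ fix an edge $e_u\subseteq J_{<u}+u+v$. It
contains both $u$ and $v$, because $J+v$ and $J+u$ are independent.

We bound $\E|A|$ from below in Step~1. In Steps~2 and~3 we bound it from above
by splitting $A$ into
\[
A_1=\{u: u\text{ is blocked and $I+u$ is independent}\}
\qquad\text{and}\qquad A_2=A\setminus A_1 .
\]
The three estimates together give the proposition.

\medskip\noindent\textbf{Step 1: $p\,\E|A|\ge(1-p)\ln x$.}
Condition on $v$, and consider a possible value $K$ of $J$ with its
corresponding set $A$. If $J=K$, then $I=K\cup S$ for some $S\subseteq A$.
Hence
\[
\PP(J=K)\le\PP(I=K)\sum_{S\subseteq A}\Big(\frac p{1-p}\Big)^{|S|}
=\PP(I=K)\,(1-p)^{-|A|}.
\]
Multiply by $(1-p)^{|A|}$ and sum over $K$. Each $K+v$ is independent, so
by~\eqref{eq:basic},
\[
\E\big[(1-p)^{|A|}\big]\le\PP(I+v\text{ is independent})=\PP(v\in I)/p .
\]
Now average over $v$. The right side becomes $\E|I|/(pn)\le1/x$, so Jensen's
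inequality gives $(1-p)^{\E|A|}\le1/x$. The claim follows since
$-\ln(1-p)\le p/(1-p)$.

\medskip\noindent\textbf{Step 2: $p\,\E|A_1|\le D/k!$.}
Whether $u$ is blocked depends only on $v$ and $I_{<u}$. So~\eqref{eq:basic}
gives $p\,\PP(u\in A_1)=\PP(u\text{ is blocked and }u\in I)$, and summing over
$u$ gives
\[
p\,\E|A_1|=\E|I\setminus J|.
\]
Each $u\in I\setminus J$ is the largest element of the $k$-set
$e_u-v\subseteq I$. Thus $|I\setminus J|$ is at most the number of $k$-subsets
of $I$ that form an edge with $v$. Given $I$, there are at most $t^k/k!$
subsets of size $k$, and each forms an edge with $v$ with probability at most
$d/n$. Hence $\E|I\setminus J|\le D/k!$.

\medskip\noindent\textbf{Step 3: $p\,\E|A_2|\le(r^2D^2x+D^3x^2)/t$.}
Given $I$, call a pair $(u,v)$ \emph{bad} if $u\in A_2$ for this choice of
$v$. The expected number of bad pairs is $n\,\E|A_2|$.

Let $(u,v)$ be bad. Then $u\notin I$, and $I+u$ contains an edge $f$ through
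$u$. Since $J+u$ is independent, $f$ contains a vertex $w\in I\setminus J$.
Since $r\ge3$, it contains a third vertex $z\in I$. Note also that
$v\notin I$, because $I+v$ contains the edge $e_w$. We count two kinds of bad
pairs, using only that $|I|\le t$ and that $k$ vertices of an edge leave at
most $d$ choices for the last.

\smallskip
\emph{(a) Pairs with $z\in e_u\cup e_w$.}
Here some edge consists of $v$, two vertices of $f$ (namely $z,u$ or $z,w$),
and $k-2$ further vertices of $I$. Choose in turn the set $f-u\subseteq I$,
the vertex $u$, the two vertices of $f$, the $k-2$ further vertices, and $v$.
For every $I$, the number of such pairs is therefore at most
\[
t^k\cdot d\cdot r^2\cdot t^{k-2}\cdot d=r^2t^{2k-2}d^2 .
\]

\smallskip
\emph{(b) Pairs with $z\notin e_u\cup e_w$.}
Define a \emph{triangle} to be a tuple $(u,v,w,z,e,e',f)$ of four distinct
vertices and three edges of $H$ such that $e,e',f$ meet $\{u,v,w,z\}$ in
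exactly $\{u,v\}$, $\{v,w\}$, $\{u,w,z\}$, respectively. Its \emph{base} is
$B=(e\cup e'\cup f)\setminus\{u,v,z\}$. Each bad pair of this kind extends to
a triangle $(u,v,w,z,e_u,e_w,f)$ with $B+z\subseteq I$.

To specify a triangle with $B\subseteq I$, choose in turn the set $e'-v$ with
its marked vertex $w$, the vertex $v$, the set $e-u-v$, the vertex $u$, the
set $f-u-w-z$, and the vertex $z$. The three sets lie in $I$. So for every
$I$, the number of triangles with $B\subseteq I$ is at most
\[
t^k\cdot d\cdot t^{k-1}\cdot d\cdot t^{k-2}\cdot d=t^{3k-3}d^3 .
\]
For each fixed triangle we have $z\notin B$, so
$\PP(B+z\subseteq I)\le p\,\PP(B\subseteq I)$ by~\eqref{eq:basic}. Summing
over triangles, the expected number of pairs of this kind is at most
$p\,t^{3k-3}d^3$.

\smallskip
Adding (a) and (b), and substituting $dt^k=Dn$ and $pn=xt$, we get
\[
p\,\E|A_2|\le\frac pn\big(r^2t^{2k-2}d^2+p\,t^{3k-3}d^3\big)
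=\frac{r^2D^2x+D^3x^2}{t}.
\]
This completes Step~3 and the proof of the proposition.\qed

\section{Proof of Theorem~\ref{thm:main}}

Suppose that $\alpha(H)<t\le n$. Every $t$-set contains an edge, so $H$ has at
least $\binom nr/\binom tr$ edges, and $\Delta_k(H)\ge(n-k)/\binom tr$ by
averaging. Thus $0<\tau_{r-1}(t,r)\le1$ for every $t\ge r$, and it suffices to
treat large $t$. Asymptotic notation below refers to $t\to\infty$ with $r$
fixed, uniformly in $n$ and $H$.

\subsection*{Lower bound}
Let $H$ have $n\ge t$ vertices and $\alpha(H)<t$. Put $d=\Delta_k(H)\ge1$ and
$D=dt^k/n$. We claim that
\begin{equation}\label{eq:lower}
\frac dn\ge\Big(\frac{k!}2-o(1)\Big)\frac{\ln t}{t^k}.
\end{equation}
We may assume that $D\le k!\ln t$, and so $n\ge t^2/(k!\ln t)$. Apply
Proposition~\ref{prop:main} with $x=\sqrt t/(\ln t)^2$, that is, with
$p=xt/n=o(1)$. The left side is $(\frac12-o(1))\ln t$, and the last term on
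the right is $O(1/\ln t)$. Hence $D/k!\ge(\frac12-o(1))\ln t$, which
is~\eqref{eq:lower}.

\subsection*{Upper bound}
Put
\[
s=\lceil t/k\rceil,\qquad m=s^r,\qquad
q=\frac{s\ln m}{\binom sr}=O\Big(\frac{\ln t}{t^k}\Big),\qquad
h=\lceil6qm\rceil .
\]
For large $t$ we have $q<1$ and $qm\ge s$, so $s\le h\le7qm$. Form an
$r$-graph $G$ on $m$ vertices by taking each $r$-set independently with
probability $q$. By the union bound,
\begin{align*}
\PP(\alpha(G)\ge s)&\le\binom ms(1-q)^{\binom sr}
 \le\binom ms m^{-s}\le\frac1{s!},\\
\PP(\Delta_k(G)\ge h)&\le m^k\binom mh q^h
 \le m^k\Big(\frac{3qm}h\Big)^h\le s^{rk}2^{-s}.
\end{align*}
Both bounds tend to $0$, so we can fix $G$ with $\alpha(G)<s$ and
$\Delta_k(G)<h$.

Split $n$ vertices into classes of size at most $\lceil n/m\rceil$, indexed by
the vertices of $G$. Let the edges of $H$ be the $r$-sets inside a class,
together with the $r$-sets that meet $r$ distinct classes forming an edge of
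$G$. An independent set of $H$ has at most $k$ vertices in each class and
meets at most $s-1$ classes. Hence $\alpha(H)\le k(s-1)<t$.

A $k$-set inside a class extends to an edge only within that class. A $k$-set
meeting $k$ distinct classes extends only into fewer than $h$ classes. No
other $k$-set lies in an edge. Thus $\Delta_k(H)\le h\lceil n/m\rceil$, and
letting $n\to\infty$ gives
$\tau_{r-1}(t,r)\le h/m\le7q=O(\ln t/t^k)$.\qed

\begin{remark}
Since~\eqref{eq:lower} holds for all $n\ge t$, it also recovers the
independence bounds of \cite[Theorem~1]{KMV} and \cite[Theorem~2.2]{LZ}. Let
$d=\Delta_k(H)\ge1$, $\alpha=\alpha(H)$ and $t=\alpha+1$. No vertex can be
added to a largest independent set, so $n\le\alpha+d\binom{\alpha}{k}\le dt^k$.
Thus $\ln t\ge\frac1k\ln\frac nd$, and~\eqref{eq:lower} gives
\[
\alpha(H)^k\ge\Big(\frac{(k-1)!}2-o(1)\Big)\frac nd\ln\frac nd
\qquad\text{as }n/d\to\infty .
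\]
We do not claim that this constant is the best available from longer
arguments. For Steiner triple systems it gives
$\alpha\ge(1-o(1))\sqrt{(n\ln n)/2}$, which improves on~\cite{KMV}, while the
semi-random analysis in~\cite{SV} gives $(1-o(1))\sqrt{n\ln n}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKPSS}
M.~Ajtai, J.~Koml\'os, J.~Pintz, J.~Spencer and E.~Szemer\'edi,
Extremal uncrowded hypergraphs,
\emph{J. Combin. Theory Ser. A} 32 (1982), 321--335.

\bibitem{Al}
N.~Alon, Independence numbers of locally sparse graphs and a Ramsey type
problem, \emph{Random Structures Algorithms} 9 (1996), 271--278.

\bibitem{DJPR}
E.~Davies, M.~Jenssen, W.~Perkins and B.~Roberts,
On the average size of independent sets in triangle-free graphs,
\emph{Proc. Amer. Math. Soc.} 146 (2018), 111--124.

\bibitem{DLMVY}
A.~Dhawan, L.~Li, A.~Methuku, M.-Q.~Vo and K.~Yuan,
Random independent sets in uncrowded hypergraphs, arXiv:2610.08707 (2026).

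\bibitem{DLR}
R.~A.~Duke, H.~Lefmann and V.~R\"odl, On uncrowded hypergraphs,
\emph{Random Structures Algorithms} 6 (1995), 209--212.

\bibitem{KMV}
A.~Kostochka, D.~Mubayi and J.~Verstra\"ete,
On independent sets in hypergraphs,
\emph{Random Structures Algorithms} 44 (2014), 224--239.

\bibitem{LZ}
A.~Lo and Y.~Zhao,
Codegree Tur\'an density of complete $r$-uniform hypergraphs,
arXiv:1801.01393 (2018).

\bibitem{MZ}
D.~Mubayi and Y.~Zhao, Co-degree density of hypergraphs,
\emph{J. Combin. Theory Ser. A} 114 (2007), 1118--1132.

\bibitem{RS}
V.~R\"odl and E.~\v{S}i\v{n}ajov\'a,
Note on independent sets in Steiner systems,
\emph{Random Structures Algorithms} 5 (1994), 183--190.

\bibitem{SV}
J.~Schillewaert and J.~Verstra\"ete,
Maximal independent sets in set systems, arXiv:2611.20167 (2026).

\bibitem{Sh}
J.~B.~Shearer, On the independence number of sparse graphs,
\emph{Random Structures Algorithms} 7 (1995), 269--271.

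\bibitem{VW}
J.~Verstra\"ete and C.~Wilson, Independent sets in hypergraphs,
arXiv:2409.19908 (2024).

\bibitem{YZ}
J.~Yu and J.~Zhang,
Random independent sets in triangle-free and linear Berge-$C_4$-free
hypergraphs, arXiv:2610.06499 (2026).

\end{thebibliography}

\end{document}
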